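# Effective Charge Reversal and Threshold State of the Ionic Hubbard Model: Proofs Uniform in the System Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove three results on the passage from band to Mott insulator in the Hubbard model with a sublattice offset $\Delta$. They hold uniformly in the system size, although the Mott side has no spin gap. On a ring, the many-body twist expectation changes sign at a coupling within $48t$ of $U=\Delta$, where a neutral singlet excitation costs at most $4\pi^2t/L$. In any dimension, a point-group quantum number of the ground state switches, unless levels of different symmetry are already exponentially close. This happens in a window of width $O(t)$ around $U=\Delta$. Finally, the polarization induced by any fixed small dimerization has opposite signs in the two insulators once $t$ is small enough. The last two results cover the square, honeycomb, rock-salt and zincblende lattices, and the last implies an inverted piezoelectric response.

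## I. Introduction

A crystal with two inequivalent sites and two electrons per cell can be insulating for two reasons. The electrons may pair up on the lower site, or their repulsion may keep them on different sites. The ionic Hubbard model [1,2] contains both possibilities. Resta and Sorella [3] found numerically that its effective charge changes sign between them, and Ortiz *et al.* [4] studied this in the Hartree-Fock approximation.

Gidopoulos, Sorella and Tosatti [5] related the anomaly to a change of ground-state parity and to a gapless threshold state, and found a reversal on the honeycomb lattice too. Their parity argument compares $U=0$ with $U\to\infty$ at fixed size, so it does not locate the transition in a large system. Their exact diagonalizations use at most twelve sites. Later field theory [6] and numerical work [7–9] indicate that the chain has two transitions, enclosing a dimerized phase, and that its one-particle gap stays open.

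To our knowledge, no rigorous answer has been given to the following questions.

1. Does a threshold state exist at a coupling that stays bounded as the size grows?
2. Does the symmetry switch occur at a bounded coupling, and does it extend to $D=3$?
3. Does the reversal of the effective charge survive the thermodynamic limit, and in which dimensions?

The obstacle is the lack of a spin gap on the Mott side. Rigorous index theory for interacting insulators [10] and many-body symmetry indicators [11] assume a gapped ground state. Grover [12], building on Ref. [13], recently proved a charge gap and insensitivity to boundary conditions for the ordinary Hubbard model at large $U$. He bounds the weight of a charge world line by Hölder's inequality, without any information on the spins.

Our main tool is that bound. We extend it to both ionic insulators, to families of branching world lines, and to traces containing a point-group operation. We then use it to compute quantities that distinguish the two insulators. Theorems 1, 2 and 3 answer the three questions in turn.

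Section II introduces the model and the world-line estimate. Section III treats the threshold and the symmetry switch, first for $D=1$ and then in general. Section IV computes the polarization. Section V discusses piezoelectricity and states what remains open.

## II. Ionic Hubbard model

The $A$ sites form a Bravais lattice $\mathcal L$ containing the origin. Each is joined to $\nu$ sites of the sublattice $B=\mathcal L+\xi_1$ by unit vectors $\xi_1,\dots,\xi_\nu$. We assume that some orthogonal map $R$, of order $p$ and with no nonzero fixed vector, preserves $\mathcal L$ and permutes the $\xi_\mu$. Examples are:

- inversion, for the chain and the square, rock-salt and CsCl lattices;
- the $120^\circ$ rotation, for the honeycomb lattice;
- the fourfold rotoreflection, for zincblende.

On a finite set $\Lambda$ of sites, put $q_x=n_x-1$, and let $\eta_x=1$ on $A$ and $-1$ on $B$. For $U\ge0$ and $\Delta>0$,

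$$H=-\sum_b t_bT_b+\sum_x\Big[\frac U2q_x^2+\frac\Delta2\eta_xq_x\Big],\qquad T_b=\sum_\sigma\big(c^\dagger_{x\sigma}c_{y\sigma}+{\rm h.c.}\big),\tag{1}$$

where $b=(x,y)$ runs over the bonds. This is the usual Hamiltonian at chemical potential $U/2$. Unless stated otherwise, $t_b=t>0$. Twisted boundary conditions attach phases to the hopping terms.

We write $Z={\rm Tr}\,e^{-\beta H}$ for the trace over Fock space and $E$ for the lowest energy. Constants $c,C$ and those implied by $O(\cdot)$ depend only on the lattice and, in Sec. IV, on the direction of the distortion.

### A. The classical limit

At $t=0$ the ground-state charges are $q^0_x=-\eta_x$ for $U<\Delta$, and $q_x^0=0$ for $U>\Delta$. We call these the reference charges and set $Q_x=q_x-q_x^0$.

Subtract a constant from $H$ so that the on-site energy $v_x(Q)$ vanishes at $Q=0$. For $U>\Delta$ its other values are $(U\pm\Delta)/2$. For $U<\Delta$ they are $(\Delta-U)/2$ at $|Q|=1$ and $\Delta$ at $|Q|=2$. In both cases

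$$v_x(Q)\ge\tfrac12|U-\Delta|\,|Q|.\tag{2}$$

With $t_*=\max_b|t_b|$, define

$$\lambda=\frac{6\nu t_*}{|U-\Delta|},\qquad g=\frac{\sqrt2}{3}|U-\Delta|,$$

so that $\lambda=2\sqrt2\,\nu t_*/g$. The *band region* is $\lambda\le\frac14$ with $U<\Delta$, and the *Mott region* is $\lambda\le\frac14$ with $U>\Delta$. For uniform hopping, all other couplings lie in the window

$$I=\big[\max(0,\Delta-24\nu t),\ \Delta+24\nu t\big].$$

### B. Charge clusters at finite hopping

Let $\hat R$ be either the identity or the operator with $\hat Rc_{x\sigma}\hat R^{-1}=c_{Rx,\sigma}$ that fixes the vacuum. Expand ${\rm Tr}(\hat Re^{-\beta H})$ in powers of the hopping. A *history* specifies the directed hops, their imaginary times, and the charges $Q_x(\tau)$. Its weight includes the trace over spins and need not be positive. The point $(x,\beta)$ is glued to $(Rx,0)$, or to $(x,0)$ if $\hat R=1$. Sums over histories include the time integrals, and converge absolutely for finite $\Lambda$ and $\beta$.

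A *cluster* $\gamma$ is a connected component of the set formed by the hops and the vertical segments on which $Q\neq0$. It has $m(\gamma)$ hops, of which $m_b(\gamma)$ lie on the bond $b$. Its vertical length is $|\gamma|=\int d\tau\sum_x|Q_x^\gamma(\tau)|$.

Call $\gamma$ *short* if $|\gamma|<\beta$. A short cluster is absent at some time, so its total charge is zero. Let $W(\Gamma)$ be the total weight of the histories whose clusters include a given family $\Gamma$, and put

$$\rho(\gamma)=(\sqrt2\,t_*)^{m(\gamma)}e^{-g|\gamma|}.$$

**Lemma.** Suppose $\lambda\le\frac14$ and $\beta|U-\Delta|\ge25$.

(i) $|W(\Gamma)|\le Z\prod_{\gamma\in\Gamma}\rho(\gamma)$.

(ii) The sum of $\rho$ over short clusters with $m$ hops and $Q_x^\gamma(0)>0$ is at most $\lambda^m/2$. The same holds for $Q^\gamma_x(0)<0$.

(iii) The sum of $m_b(\gamma)\rho(\gamma)e^{g|\gamma|/2}$ over clusters with $m\ge1$ hops is at most $C\beta t_*(2\lambda)^{m-1}$.

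*Proof.* For a set $S$ of sites, let $H_S$ be $H$ without the hopping on bonds that touch $S$. It is the average of $H$ over independent gauge rotations on $S$. Convexity of the trace of the exponential therefore gives

$${\rm Tr}\,e^{-\beta H_S}\le Z,\qquad H_S\ge E.\tag{3}$$

Between consecutive hops of $\Gamma$, the family occupies a fixed set $S$ with fixed charges. Let $\mathcal P$ project on those charges. Summing over all other hops in an interval of length $s$ gives $\mathcal Pe^{-sH_S}$.

A prescribed charge allows at most two spin states on a site. Hence (2) and (3) give

$${\rm Tr}\,\mathcal Pe^{-\beta H_S}\le 2^{|S|}e^{-\beta\sum_Sv_x}\,{\rm Tr}\,e^{-\beta H_S}\le Z\,e^{-\beta g\sum_S|Q_x|}.$$

Each hop of $\Gamma$, projected on the prescribed charges at its two ends, has norm at most $\sqrt2\,t_*$. Now apply Hölder's inequality for traces, with exponent $\beta/s$ for each factor $\mathcal Pe^{-sH_S}$, and exponent $\infty$ for the hops and $\hat R$. The lengths $s$ add up to $\beta$, and (i) follows.

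To count clusters, direct each hop along the motion of the electron. Direct each vertical segment upward if $Q>0$ and downward if $Q<0$, with multiplicity $|Q|$. By charge conservation, the in-degree equals the out-degree at every vertex. The cluster therefore has an Euler tour. This is a closed walk of $m$ hops separated by straight vertical runs of total length $|\gamma|$, and it determines the cluster.

For (ii), start the tour at $(x,0)$. Each of the $m$ hops has at most $\nu$ choices of bond, and the run before it contributes $\int_0^\infty e^{-gs}ds=1/g$. Each of these runs except the first has two possible directions. The closing run is determined. The total is at most $2^{m-1}(\sqrt2\,\nu t_*/g)^m=\lambda^m/2$.

For (iii), start the tour with a hop on $b$, which contributes at most $2\sqrt2\,\beta t_*$. Each further run and hop contributes $2\lambda$, because $g$ is replaced by $g/2$. The length of the closing run is fixed modulo $\beta$, so its sum is bounded by a constant. ∎

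Clusters without hops have total $\rho$ at most $2|\Lambda|e^{-g\beta}$. With (iii), the clusters that are not short or that have $m\ge M$ thus have total $\rho$ at most

$$C|\Lambda|(1+\beta t_*)\big(e^{-g\beta/2}+2^{-M}\big).\tag{4}$$

We use the lemma in two ways. A quantity of the form $\sum_\gamma f(\gamma)$ has expectation $\sum_\gamma f(\gamma)W(\gamma)/Z$. If instead each history is multiplied by $\prod_\gamma[1+f(\gamma)]$, we expand the product and apply (i). This shows that the trace changes by at most

$$Z\Big[\exp\Big(\sum_\gamma|f(\gamma)|\rho(\gamma)\Big)-1\Big].\tag{5}$$

By (4), only short clusters survive as $\beta\to\infty$ at fixed $\Lambda$. Applying (5) to $e^{i\phi\sum_x Q_x}$ then shows that every ground state has $\sum_xQ_x=0$, in both regions.

For $\hat R=1$ the tour is a closed walk on a bipartite graph, so $m$ is even. Any two sites of a cluster are then at most $m/2$ bonds apart. Pair the positive with the negative charges of a short cluster at time zero, and use $|Q_x|\le2$. Its dipole moment $d(\gamma)$ along any direction is seen to satisfy

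$$|d(\gamma)|\le m(\gamma)\,\#\{x:Q^\gamma_x(0)>0\}.\tag{6}$$

On a ring, $d(\gamma)$ is understood modulo the circumference.

## III. Threshold state, symmetry and level crossing

### A. $D=1$: polarization jump and gaps

Take a ring with an even number $L\ge4$ of sites, with $A$ the even sites. Choose periodic boundary conditions for odd $L/2$ and antiperiodic ones for even $L/2$.

In the sector $N_\uparrow=N_\downarrow=L/2$, the matrix of $H$ is then that of two species of hard-core bosons on a periodic ring. It is irreducible, with nonpositive off-diagonal elements. Its ground state $\psi$ is therefore unique, positive and analytic in $U$. It is invariant under $x\to-x$ and under exchange of the two species. It is a singlet, since it overlaps the positive singlet ground state at $U=0$.

Define

$$F_\sigma=\exp\Big(\frac{2\pi i}L\sum_xx\,n_{x\sigma}\Big),\qquad F=F_\uparrow F_\downarrow,\qquad z_L=\langle\psi|F|\psi\rangle.$$

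Reflection sends $F$ to $F^\dagger$, so $z_L$ is real. Its phase gives the polarization, and its vanishing is the Resta–Sorella signature of charge delocalization [14]. The use of its sign to detect a transition is due to Nakamura and Voit [15], and Tasaki made it rigorous for gapped states [10]. What has to be determined here is the sign in the gapless region.

**Theorem 1.** For all $t,\Delta>0$ and all even $L\ge4$:

(a) $z_L\ge0.43$ for $U\le\Delta-48t$, and $z_L\le-0.43$ for $U\ge\Delta+48t$.

(b) There is a $U_L\in I$ at which $z_L$ vanishes and changes sign. At $U_L$ there is a singlet excitation with $L$ electrons and energy at most $4\pi^2t/L$.

(c) For every $U$, the gap $\mathcal E_L$ in the sector $N_\uparrow=N_\downarrow=L/2$ satisfies $(1-z_L)\,\mathcal E_L\le4\pi^2t/L$.

*Proof.* (a) In either region all ground states have $L$ electrons. Every spin multiplet with $L$ electrons meets the sector $N_\uparrow=N_\downarrow$, so the Gibbs state tends to $\psi$ as $\beta\to\infty$.

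On the reference charges, $F$ takes the value $z^0=e^{i\pi L}=1$ in the band region and $z^0=e^{i\pi(L-1)}=-1$ in the Mott region. On a general history, $F=z^0\prod_\gamma e^{2\pi id(\gamma)/L}$. Take $f=e^{2\pi id/L}-1$. By (6) and (ii), the short clusters give

$$\sum_\gamma|f|\rho\le2\pi\sum_{m\ \rm even}\frac m2\lambda^m=\frac{2\pi\lambda^2}{(1-\lambda^2)^2}\le\frac{32\pi}{225}<0.447.$$

Then (5) gives $|z_L-z^0|\le e^{0.447}-1<0.57$.

(b) We also have $z_L>0$ at $U=0$. There $z_L=\langle F_\uparrow\rangle^2$, with $\langle F_\uparrow\rangle$ real. Up to a phase, $\langle F_\uparrow\rangle$ is a product of overlaps of occupied Bloch vectors at neighbouring momenta. None of these vanishes, because each vector has more weight on $B$ than on $A$.

Thus $z_L$ has opposite signs at the ends of $I$, and it changes sign at some $U_L$. At this point $F\psi$ is a singlet orthogonal to $\psi$.

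We now use the Lieb–Schultz–Mattis estimate [16]. Since $\psi$ is real, it carries no current. Twisting one species therefore raises the energy by at most $(1-\cos\frac{2\pi}L)\,tL\le2\pi^2t/L$. Twisting both costs at most twice as much, which proves (b).

(c) Reflection and species exchange give $\langle F_\uparrow\rangle=\langle F_\downarrow^\dagger\rangle=\langle F_\uparrow F^\dagger\rangle$. Hence

$$2|\langle F_\uparrow\rangle|=|\langle F_\uparrow(1+F^\dagger)\rangle|\le\|(1+F^\dagger)\psi\|=\sqrt{2+2z_L}.$$

So $F_\uparrow\psi$ has weight at least $(1-z_L)/2$ orthogonal to $\psi$, while its excitation energy is at most $2\pi^2t/L$. ∎

Parts (a) and (c) show that the gap is $O(t/L)$ throughout the Mott region. The usual filling argument does not give this, since there are two electrons per cell.

Part (b) also makes the dynamical charge unbounded. Alternate the hoppings as $t(1\pm\delta)$ with $0<\delta<1$. Unless $z_L(U_L,\delta)=0$, the phase of $z_L(U,\delta)$ is continuous at $U_L$, whereas that of $z_L(U,0)$ jumps by $\pi$. As $U\to U_L$ from at least one side, the induced polarization therefore reaches a quarter of a quantum in magnitude, however small $\delta$ is.

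### B. Extension to higher dimensions

Let $\Lambda$ be the torus with period lattice $\ell\mathcal L$, where $\ell$ is coprime to $p$. Choose a reciprocal lattice vector $G$ with $e^{iG\cdot\xi_1}\ne1$.

Since $R$ has no fixed vector, $\sum_{j=0}^{p-1}R^j=0$. Also $R^j\xi_1-\xi_1\in\mathcal L$ for every $j$. Hence $p\xi_1\in\mathcal L$, and $e^{iG\cdot\xi_1}$ is a $p$-th root of unity.

Put $K=G/\ell$ and $k=(1-R)^{-1}K$. Let $H(k)$ be the Hamiltonian in which a hop by the vector $\xi$ carries the phase $e^{ik\cdot\xi}$. The operator $\hat R$ maps $H(k)$ to $H(Rk)$, and the gauge transformation $\hat G=\exp(i\sum_xK\cdot x\,n_x)$ maps it back. Thus

$$\hat R_k=\hat G\hat R$$

commutes with $H(k)$. It satisfies $\hat R_k^p=1$ because $\sum_jR^jK=0$. We compare the pair $(H(k),\hat R_k)$ with $(H(0),\hat R)$, both at half filling. Eigenvalues at such symmetric twists are standard indicators for gapped systems [11,17].

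Let $\omega_{\rm B}$ and $\omega_{\rm M}$ be the values of $\hat G$ on the band and Mott reference charges. They are $p$-th roots of unity, since $\hat R_k^p=\hat R^p=1$. The two references differ by one electron per cell, moved by $\xi_1$. Therefore

$$\omega_{\rm B}/\omega_{\rm M}=e^{i\ell^{D-1}G\cdot\xi_1}\ne1.\tag{7}$$

The ratio is $-1$ for the lattices with inversion, and $e^{\pm2\pi i/3}$ for the honeycomb lattice.

Call a ground level *resolved* if all states within $te^{-a\ell}$ of it have the same symmetry eigenvalue. Denote this eigenvalue by $r(0)$ or $r(k)$.

**Theorem 2.** There are $a>0$ and $\ell_0$, depending only on the lattice, such that the following holds for all $t,\Delta>0$ and all $\ell\ge\ell_0$ coprime to $p$.

(a) If both ground levels are resolved, then $r(k)/r(0)=\omega_{\rm B}$ in the band region and $r(k)/r(0)=\omega_{\rm M}$ in the Mott region.

(b) For at least one of the twists $0$ and $k$, either ground levels of different symmetry cross at some $U\in I$, or the ground level is unresolved at an endpoint of $I$. In either case, two states of different symmetry lie within $te^{-a\ell}$ of the ground energy at some $U\in I$.

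*Proof.* Let $\omega$ be the reference value of $\hat G$ in the region considered. Compare

$${\rm Tr}\big(e^{i\phi\sum_xQ_x}\hat R_ke^{-\beta H(k)}\big)\qquad\text{with}\qquad\omega\,{\rm Tr}\big(\hat Re^{-\beta H(0)}\big).$$

Their histories have equal weights, apart from one phase for each cluster. That phase collects the hopping phases of the cluster and the factor $\exp[i\sum_x(K\cdot x+\phi)Q^\gamma_x(0)]$.

We claim that the phase is $1$ for a short cluster with fewer than $c\ell$ hops. Such a cluster is neutral, so $\phi$ drops out. It is absent at some time $\tau_0$, and it is too small to wind around the torus, so it can be lifted to the infinite lattice.

Let $\mathbf d$ be its dipole vector just before time $\beta$. Its hops between $\tau_0$ and $\beta$ create this dipole and contribute $e^{ik\cdot\mathbf d}$. The gluing turns the dipole into $R\mathbf d$, and $\hat G$ contributes $e^{iK\cdot R\mathbf d}$. The hops between $0$ and $\tau_0$ remove it and contribute $e^{-ik\cdot R\mathbf d}$. Since $K=k-Rk$, the exponents add up to

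$$k\cdot\mathbf d+(k-Rk)\cdot R\mathbf d-k\cdot R\mathbf d=0,$$

which proves the claim.

For all other clusters use $|f|\le2$ in (5), together with (4). Choose $\beta t=e^{2a\ell}$. If $a$ is small enough, the two traces differ by $o(1)Z$ as $\ell\to\infty$. This is uniform in $\phi$ and over both regions.

The same argument applies with $k=K=0$. It also applies with $\hat R_k$, $\hat R$ and $\omega$ all replaced by $1$. Averaging over $\phi$ projects on half filling. The half-filled partition functions at both twists are therefore $Z[1+o(1)]$, and the half-filled thermal averages satisfy

$$\langle\hat R_k\rangle_{\beta,k}=\omega\,\langle\hat R\rangle_{\beta,0}+o(1).$$

If a ground level is resolved, the other symmetry sectors have thermal weight at most $4^{|\Lambda|}\exp(-e^{a\ell})=o(1)$. Hence $r(k)=\omega\,r(0)+o(1)$. Both sides are $p$-th roots of unity, so they are equal for large $\ell$. This proves (a).

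For (b), note first that $r(k)/r(0)=\omega_{\rm B}$ also holds at $U=0$. There the half-filled ground state is nondegenerate for every $\Delta>0$. Its eigenvalue does not depend on $\Delta$, and can be read off at $\Delta\to\infty$.

Suppose now that the ground levels are resolved at both ends of $I$. By (7), either $r(0)$ or $r(k)$ differs between the two ends. The lowest energy in each symmetry sector is continuous in $U$, so there is a crossing. ∎

## IV. Many-body calculation of the polarization

We now let $\Lambda$ be any finite $R$-invariant crystal with open boundaries, with $N_b$ bonds and no isolated sites. Its dipole moment is unambiguous.

Fix a unit vector $u$ that is not orthogonal to any bond. Write $\xi_b$ for the bond vector from $A$ to $B$. As in Ref. [5], a displacement of one sublattice enters through the hoppings:

$$t_b=t(1+\delta\,u\cdot\xi_b),\qquad0\le\delta\le\tfrac12.\tag{8}$$

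Brackets denote the $\beta\to\infty$ limit of the Gibbs state. In either region the number of electrons is that of the reference, independently of $\delta$. With electron charge $-1$, the polarization per cell is

$$P(\delta)=-\frac\nu{N_b}\langle X\rangle,\qquad X=\sum_x(u\cdot x)\,Q_x.$$

At $\delta=0$ the vector $\sum_xx\langle Q_x\rangle$ is fixed by $R$, so $P(0)=0$. Up to the constant that converts $\delta$ into a displacement, $P(\delta)/\delta$ is thus the average dynamical charge of Ref. [3]. Set

$$\kappa=\frac t{|U-\Delta|},\qquad\theta=\frac\Delta{\max(U,\Delta)},\qquad\mathcal B=\sum_b(u\cdot\xi_b)\,t_b\langle T_b\rangle.$$

**Theorem 3.** In the band and Mott regions, uniformly in the crystal,

$$P=\alpha\,\frac{\nu\mathcal B}{N_b}+O(\kappa^4),\qquad
\alpha=\begin{cases}\dfrac1{2(\Delta-U)},&U<\Delta,\\[2mm]-\dfrac\Delta{U^2-\Delta^2},&U>\Delta.\end{cases}\tag{9}$$

Moreover, there are $c_1,c_2>0$ such that $\kappa^2\le c_1\theta\delta$ implies

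$$\frac{P(\delta)}\delta\ge c_2\theta\kappa^2\quad(U<\Delta),\qquad\frac{P(\delta)}\delta\le-c_2\theta\kappa^2\quad(U>\Delta).\tag{10}$$

The leading Mott term is the known exchange-striction polarization, obtained for the chain by formal perturbation theory [18]. The new points are the error bound, uniform in the volume, and the proof of the sign.

*Proof.* Both quantities of interest are sums over clusters. At finite $\beta$,

$$\langle X\rangle=\sum_\gamma d(\gamma)\frac{W(\gamma)}Z,\qquad \beta t_b\langle T_b\rangle=t_b\frac{\partial\ln Z}{\partial t_b}=\sum_\gamma m_b(\gamma)\frac{W(\gamma)}Z.$$

Clusters that are not short drop out as $\beta\to\infty$. By (6), (ii) and (iii), those with $m\ge4$ contribute $O(N_b\kappa^4)$ to $\langle X\rangle$ and $O(t\kappa^3)$ to $t_b\langle T_b\rangle$.

*Clusters with two hops.* In such a cluster an electron crosses a bond $b=(x,y)$ and returns after a time $s$. Let $\varsigma=+1$ for a transfer from $A$ to $B$, and $\varsigma=-1$ for the reverse. The energy cost $\varepsilon_\varsigma$ is as follows.

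- In the band region only $\varsigma=-1$ is possible, with $\varepsilon_-=\Delta-U$.
- In the Mott region both are possible, with $\varepsilon_\pm=U\mp\Delta$.

Let $\Pi_b$ project on $Q_x=Q_y=0$ with the two electrons in a singlet. The projected hop $V$ satisfies $V^\dagger V=2t_b^2\Pi_b$ in all three cases. With $S=\{x,y\}$, the weight $W(\gamma)/Z$ therefore tends to

$$w(s)=2t_b^2e^{-\varepsilon_\varsigma s}h(s),\qquad h(s)=\big\langle\Pi_b\,e^{-s(H_S-E)}\big\rangle.$$

The projector $\Pi_b$ commutes with $H_S$, and $H-E$ annihilates the ground states. Hence

$$h'(s)=\big\langle(H-H_S)\,\Pi_b\,e^{-s(H_S-E)}\big\rangle.$$

Every vector in the range of $(H-H_S)\Pi_b$ has $Q_x\ne0$ or $Q_y\ne0$. By (ii), this event has ground-state probability $O(\kappa^2)$. The Cauchy–Schwarz inequality, $\|H-H_S\|\le Ct$ and (3) then give $|h'(s)|\le Ct\kappa$. Thus $h(s)=\langle\Pi_b\rangle+O(st\kappa)$, whether or not the spins are gapped.

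The cluster has dipole $\varsigma\,u\cdot\xi_b$. It covers time zero for a set of starting times of measure $s$, and it contains two hops. Integrating $s\,w(s)$ and $2w(s)$ gives

$$\langle X\rangle=\sum_b(u\cdot\xi_b)\,2t_b^2\langle\Pi_b\rangle\sum_\varsigma\frac\varsigma{\varepsilon_\varsigma^2}+O(N_b\kappa^4),\tag{11}$$

$$t_b\langle T_b\rangle=4t_b^2\langle\Pi_b\rangle\sum_\varsigma\frac1{\varepsilon_\varsigma}+O(t\kappa^3).\tag{12}$$

The ratio $\big(\sum_\varsigma\varsigma\varepsilon_\varsigma^{-2}\big)\big/\big(2\sum_\varsigma\varepsilon_\varsigma^{-1}\big)$ equals $-\alpha$, and $|\alpha|\le1/(2|U-\Delta|)$. Eliminating the unknown spin correlation $\langle\Pi_b\rangle$ between (11) and (12) proves (9).

*The sign of $\mathcal B$.* Write $H(\delta)=H(0)-\delta tY$, where $Y=\sum_b(u\cdot\xi_b)T_b$. Then

$$\mathcal B=t\langle Y\rangle+\delta\sum_b(u\cdot\xi_b)^2\,t\langle T_b\rangle.\tag{13}$$

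Use the ground state at $0$ as a trial state at $\delta$, and conversely. Adding the two inequalities gives $\langle Y\rangle_\delta\ge\langle Y\rangle_0$. The right side vanishes, because $\sum_b\xi_b\langle T_b\rangle_0$ is fixed by $R$. So the first term of (13) is nonnegative.

For the second term, choose the most frequent bond direction. Its bonds are disjoint, and there are at least $N_b/\nu$ of them. On each, mix the reference singlet with the transferred state of energy $\varepsilon=|U-\Delta|$. The matrix element is $\sqrt2\,t_b$, and the resulting energy is

$$\frac\varepsilon2-\sqrt{\frac{\varepsilon^2}4+2t_b^2}\le-\frac{t_b^2}\varepsilon\le-\frac{t\kappa}4.$$

Put all remaining sites in reference states. The other bonds have zero expectation in this product state. Since the on-site energy is nonnegative,

$$\sum_bt_b\langle T_b\rangle\ge-E\ge\frac{N_bt\kappa}{4\nu}.$$

By (12), each term of this sum is at least $-Ct\kappa^3$. The weights $(u\cdot\xi_b)^2t/t_b$ lie between two positive constants. For small $\kappa$, (13) therefore gives

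$$\mathcal B\ge c\,\delta N_bt\kappa.$$

Finally, $\alpha$ has the sign of $\Delta-U$, and $|\alpha|\ge\theta/(2|U-\Delta|)$. By (9),

$${\rm sgn}(\Delta-U)\,P\ge c\,\theta\delta\kappa^2-C\kappa^4.$$

This proves (10) when $c_1$ is small enough. Such a choice also ensures that $\kappa$ is small and $\lambda\le\frac14$. ∎

Equation (9) identifies the origin of the reversal. The bond order $\mathcal B$ follows the distortion in both insulators. What changes sign is the coefficient $\alpha$, through a pole that behaves as $1/[2(\Delta-U)]$ on both sides.

## V. Piezoelectric inversion and concluding remarks

The honeycomb and zincblende lattices have $\nu=D+1$. On them, every modulation of the $\nu$ hoppings with zero sum has the form (8). This includes, to first order, the modulation caused by a traceless strain.

A traceless uniaxial strain along a honeycomb bond gives $u=\xi_1$. A shear $\epsilon_{xy}$ of zincblende gives $u$ along the $z$ axis. Neither vector is orthogonal to a bond. Theorem 3 therefore proves that the hopping-induced piezoelectric polarization is inverted between the two insulators. This establishes the effect proposed for the honeycomb lattice in Ref. [5] and extends it to three dimensions.

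The questions of the introduction have the following answers.

1. Every ring has a threshold coupling within $48t$ of $\Delta$. There the twist expectation vanishes and a neutral singlet excitation costs at most $4\pi^2t/L$.

2. In every dimension, a crossing or an exponentially small splitting between different symmetries occurs within $24\nu t$ of $\Delta$, for all large tori of the allowed sizes.

3. At any fixed distortion, the average dynamical charge has opposite signs in the two insulators once $t$ is small enough. The required smallness does not depend on the size of the crystal.

These results have limits.

- The width of the window is linear in $t$, as it should be, but the constant is far from optimal. Numerically, the first transition of the chain lies near $U-\Delta=1.3t$ at strong coupling [9].
- We do not determine the number or the order of the transitions inside the window. We also do not address the value $ea/\pi$ suggested in Ref. [5] for the jump of the honeycomb effective charge.
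- Theorem 1 concerns neutral excitations. It does not assert that the one-particle gap closes, and Refs. [7,8] indicate that it stays open.
- The sign in Theorem 3 is proved for $\delta\ge\kappa^2/(c_1\theta)$. The derivative at $\delta=0$ for fixed $t$ depends on the dimerization susceptibility of the gapless spins, which our method does not control.
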